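\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\Sch}{\mathbb S}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\title[Poincar\'e descendent series]{Poincar\'e Descendent Series for Hilbert Schemes of Points on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider bundles on the Hilbert schemes $S^{[n]}$ of a projective surface that are built from tautological bundles, their duals and the tangent bundle. Their K-theoretic descendent series are rational, and each of their cohomology groups has constant dimension for large $n$. The series recording all cohomology groups is rational for every descendent complex if and only if $p_g(S)\le 1$. The main tool is a differential operator on a Fock space which computes the cohomology for all $n$ at once.
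\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poincar\'e descendent series}

Fix a smooth connected complex projective surface $S$ with canonical bundle $\omega_S$. Write $\Sigma\subset S^{[n]}\times S$ for the universal subscheme and $\T$ for the tangent bundle of $S^{[n]}$. A bounded complex $F$ of vector bundles on $S$ has a tautological complex $F^{[n]}=\pi_*(\O_\Sigma\otimes F)$. Throughout, $\pi$ is the projection to $S^{[n]}$ or to $S^n$, and pullbacks along projections are omitted from the notation. For a line bundle $L$ on $S$, the bundle $L^{\boxtimes n}$ descends to the symmetric product $S^{(n)}$, and $L_{(n)}$ denotes its pullback to $S^{[n]}$.

To a sequence $\F$ of bounded complexes $\F_n$ of vector bundles on $S^{[n]}$ we attach
\[
\mathsf P_L(\F)=\sum_{n\ge0}\sum_{i}q^nt^i\,h^i\big(S^{[n]},\F_n\otimes L_{(n)}\big),\qquad
\mathsf Z_L(\F)=\mathsf P_L(\F)\big|_{t=-1}.
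\]
Answering a question of \cite{AJLOP}, Arbesfeld \cite[Theorem 1.1]{A} proved that for $\F_n=\bigotimes_i\wedge^{k_i}F_i^{[n]}$, the series $(1-q)^{\chi(\O_S)}\mathsf Z_{\O}(\F)$ is a polynomial of degree at most $\sum k_i$. We extend this to duals and tangent bundles, and determine when rationality holds before setting $t=-1$.

Let $\Sch_\lambda$ denote the Schur functor of a partition $\lambda$. A \emph{tensor descendent} is a sequence
\begin{equation}\label{tensor}
\F_n=\bigotimes_i\Sch_{\lambda_i}F_i^{[n]}\otimes\bigotimes_j\big(\Sch_{\mu_j}E_j^{[n]}\big)^\vee\otimes\Sch_\nu\T\otimes\Sch_\eta\T^\vee ,
\end{equation}
where the $F_i$ and $E_j$ are bounded complexes of vector bundles on $S$. Its \emph{type} is $(k,l)$, with
\[
k=\sum|\lambda_i|+|\nu|+|\eta|,\qquad l=\sum|\mu_j|+|\nu|+|\eta|.
\]
We also consider \emph{descendent complexes}, defined in Section~\ref{seccx}. These allow differentials induced by bundle maps and sections on $S$.

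\begin{Theorem}\label{thmK}
Let $\F$ be a tensor descendent or a descendent complex of type $(k,l)$. Then $(1-q)^{\chi(L)}\mathsf Z_L(\F)$ is a polynomial of degree at most $k+l$.
\end{Theorem}

\begin{Theorem}\label{thmP}
Let $\F$ be as in Theorem~\ref{thmK}.
\begin{itemize}
\item[(a)] If $h^0(L)\le1$, then for each $i$ the number $h^i\big(S^{[n]},\F_n\otimes L_{(n)}\big)$ is constant for $n\gg0$. In particular, this holds on every surface when $L=\O_S$.
\item[(b)] Suppose that $h^0(L)\le 1$ and $h^2(L)\le1$, or else that $kl=0$. Then
\[
(1-q)^{h^0(L)}(1-qt^2)^{h^2(L)}\,\mathsf P_L(\F)\in\Z[q,t^{\pm1}].
\]
\end{itemize}
\end{Theorem}

For descendent complexes, the hypotheses of Theorem~\ref{thmP} are optimal.

\begin{Theorem}\label{thmPell}
Suppose that $d=h^0(L)\ge2$. There are an integer $\kappa$ and a descendent complex $\mathcal W$ of type $(1,1)$, quasi-isomorphic to a vector bundle for each $n\ge1$, such that
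\begin{equation}\label{pell}
\sum_{n\ge1}q^n\,h^0\big(S^{[n]},\mathcal W_n\otimes L_{(n)}\big)
=\frac{2\kappa q}{(1-q)^d}+\frac1{(1-q)^{d-2}}\sum_{\substack{u,v\in\Z_{>0}\\u^2-2v^2=-1}}q^{(u+v)/2}.
\end{equation}
Consequently, $\mathsf P_L(\F)$ is rational for all descendent complexes $\F$ if and only if $h^0(L)\le1$ and $h^2(L)\le1$. For $L=\O_S$, the condition is $p_g(S)\le1$.
\end{Theorem}

The bundle $\mathcal W_n$ is the kernel of a surjection between direct sums of bundles of the form \eqref{tensor}. We do not decide whether a single product \eqref{tensor} can have an irrational Poincar\'e series outside the range of Theorem~\ref{thmP}(b).

\subsection{Descendent complexes}\label{seccx}

Let $\omega_\Sigma$ be the relative dualizing sheaf of $\Sigma\to S^{[n]}$, so that $\pi_*\omega_\Sigma=\O^{[n]\vee}$. For finite sets $J,J'$ and a vector bundle $G$ on $S^J\times S^{J'}$, put
\[
G^{[n]}=\pi_*\big(G\otimes\O_\Sigma^{\boxtimes J}\otimes\omega_\Sigma^{\boxtimes J'}\big),
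\]
with external products taken over $S^{[n]}$. This is a vector bundle. If $G$ is the external product of bundles $F_i$, $i\in J$, and $E_j^\vee$, $j\in J'$, then $G^{[n]}=\bigotimes F_i^{[n]}\otimes\bigotimes E_j^{[n]\vee}$.

Suppose that $J\subset K$ and $J'\supset K'$, and let $G_1$ be a bundle on $S^K\times S^{K'}$. A map $G\to G_1$ on $S^K\times S^{J'}$ induces
\begin{equation}\label{induced}
G^{[n]}\to G^{[n]}\otimes\big(\O^{[n]}\big)^{\otimes K\setminus J}\to G_1^{[n]}\otimes\big(\O^{[n]\vee}\big)^{\otimes J'\setminus K'}\to G_1^{[n]},
\end{equation}
where the outer arrows come from the unit $\O\to\O^{[n]}$ and its dual. This construction respects composition.

Write $[k]=\{1,\dots,k\}$. An \emph{insertion of type $(k,l)$} is a bounded $\Sg_k\times\Sg_l$-equivariant complex $\G$ of vector bundles on $S^k\times S^l$ with the following structure.
\begin{itemize}
\item Each term is a direct sum of bundles $\G_{J,J'}$ pulled back from $S^J\times S^{J'}$, where $J\subset[k]$ and $J'\subset[l]$. The group permutes the summands as it permutes their indices.
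\item The differential sends $\G_{J,J'}$ into the sum of the $\G_{K,K'}$ with $J\subset K$ and $J'\supset K'$.
\end{itemize}
The \emph{descendent complex} of $\G$ is
\[
\G^{[n]}=\Big(\bigoplus_{J,J'}\G_{J,J'}^{[n]}\Big)^{\Sg_k\times\Sg_l},
\]
with differential given by \eqref{induced}.

One gets nothing new by using a subgroup of $\Sg_k\times\Sg_l$, since insertions can be induced. Hence descendent complexes are closed under direct sums, tensor products and Schur functors. Types add under tensor product, and $k$ and $l$ may always be increased. The dual of $\G^{[n]}$ is the descendent complex of $\G^\vee$, of type $(l,k)$.

Let $H=H^*(S,L)$, with a homogeneous basis $x_a$. The graded symmetric algebra $\Sym H$ has a cohomological \emph{degree} and a \emph{weight}, where each $x_a$ has weight $1$. Let $\mathcal D_H$ be the algebra of operators on $\Sym H$ generated by the $x_a$ and the graded derivations $\partial_a=\partial/\partial x_a$. Theorems~\ref{thmK} and~\ref{thmP} follow from the next statement.

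\begin{Theorem}\label{thmFock}
Let $\G$ be an insertion of type $(k,l)$. There exist a finite-dimensional space $V=V_0\oplus\dots\oplus V_{k+l}$, graded by degree and with $V_j$ of weight $j$, and an operator $\mathsf D\in\End(V)\otimes\mathcal D_H$ of degree $1$ and weight $0$, such that $\mathsf D^2=0$ and
\[
H^*\big(S^{[n]},\G^{[n]}\otimes L_{(n)}\big)\cong H^*\Big(\bigoplus_jV_j\otimes\Sym^{n-j}H,\ \mathsf D\Big)\qquad\text{for all }n\ge0.
\]
If $l=0$, then $\mathsf D$ involves only the $\partial_a$. If $k=0$, it involves only the $x_a$.
\end{Theorem}

\subsection{Examples}

For $\F_n=\O$ one can take $V=\C$ and $\mathsf D=0$, which gives the familiar formula
\[
\mathsf P_L(\O)=\frac{(1+qt)^{h^1(L)}}{(1-q)^{h^0(L)}(1-qt^2)^{h^2(L)}}.
\]
For $\F_n=E^{[n]\vee}\otimes F^{[n]}$, Krug's formula \cite{K1} says that one can take $\mathsf D=0$ and
\[
V_1=\Ext^*(E,F\otimes L),\qquad V_2=\Ext^*(E,L)\otimes H^*(F\otimes L).
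\]
For $\F_n=F^{[n]}\otimes F^{[n]}$, Scala's long exact sequence \cite{Sc1} has the shape of Theorem~\ref{thmFock}, with $\mathsf D$ linear in the $\partial_a$.

By Theorem~\ref{thmK}, the values $n\le k+l$ determine $\mathsf Z_L(\F)$. For instance, $\chi\big(S^{[n]},\Sym^m\T\big)$ is determined for all $n$ by its values for $n\le2m$. The known formula
\[
(1-q)^{\chi(L)}\,\mathsf Z_L(\T^\vee)=\chi(\Omega_S\otimes L)\,q-\chi(L^{\otimes2})\,q^2
\]
(see \cite{Fu}) shows that a tangent factor has to be counted twice in the degree bound.

\subsection{Comparison with earlier work}

\subsubsection{Euler characteristics}
The proof in \cite{A} uses localization and a symmetry of Macdonald polynomials due to Mellit \cite{M}, which rests on \cite{GHT}. G\"ottsche and Mellit \cite{GM} used related identities to find closed formulas for exterior powers of one tautological class twisted by $\det(\O^{[n]})^{-1}$. Their remaining conjectural formula is proved in \cite{WC}. These results concern Euler characteristics, which depend only on Chern numbers. Individual cohomology groups do not, so they cannot be reduced to the toric case.

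\subsubsection{Cohomology groups}
Formulas valid for all $n$ are known for particular descendents. They cover tautological bundles \cite{D}, tensor squares and exterior powers \cite{Sc1}, extension groups of tautological sheaves and of exterior powers of tautological bundles of line bundles \cite{K1,K3}, and differential forms \cite{Fu}. Higher tensor and symmetric powers are studied in \cite{K2,Sc2}. For K3 surfaces, the $2$-periodicity that we use in Section~\ref{secper} is visible in Addington's $\mathbb P$-functor \cite{Ad}.

\subsubsection{Methods}
Following Krug \cite{K3}, we use the McKay correspondence of \cite{BKR,H1} in the reverse direction. The complexes \eqref{koszul} are modelled on the Koszul complexes of FI-modules \cite{CE}. The device of comparing the length of a complex with the codimension of its support is borrowed from \cite{BKR,H2}.

\subsection{Outline}
Section~\ref{sec2} derives Theorems~\ref{thmFock}, \ref{thmK} and~\ref{thmP} from Proposition~\ref{key}, which computes the McKay transform of external powers of the universal ideal. Section~\ref{sec3} proves that proposition. Section~\ref{sec4} proves Theorem~\ref{thmPell}.

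\section{Descendent series from the McKay correspondence}\label{sec2}

\subsection{The McKay correspondence}\label{secmckay}

Let $X_n=(S^{[n]}\times_{S^{(n)}}S^n)_{\rm red}$, with projections $\rho\colon X_n\to S^{[n]}$ and $p\colon X_n\to S^n$. We use the following known results.

\begin{itemize}
\item[(F1)] The variety $X_n$ is Gorenstein, and $\rho$ is finite and flat with $X_n/\Sg_n=S^{[n]}$ \cite{H1}. For $n\geq 1$, the subschemes supported at a given point form a variety of dimension $n-1$ \cite{Br}. So the fibers of $p$ have dimension at most $n-1$.

\item[(F2)] The functors
\[
\Phi_n=Rp_*\rho^*\colon D^b(S^{[n]})\to D^b_{\Sg_n}(S^n),\qquad
\Psi_n=(\rho_*Lp^*)^{\Sg_n}\colon D^b_{\Sg_n}(S^n)\to D^b(S^{[n]})
\]
are equivalences; see \cite{BKR,H1} and \cite[Section 2]{K3}. Being Fourier--Mukai equivalences, they remain so after taking the product with a smooth projective variety, and we keep the same notation there.

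\item[(F3)] One has $\Phi_n\O=\O$, and $\Phi_n\O_\Sigma$ is the quotient of $\O$ given by the reduced union of the diagonals $\{x_a=y\}\subset S^n\times S$; see \cite{H2} and \cite[Section 1]{Sc1}.

\item[(F4)] For $j\le n$, projection to the first $j$ points identifies $X_n/\Sg_{n-j}$ with a closed subvariety of $S^{[n]}\times S^j$. For $j=1$ this is $\Sigma$, and $\Psi_n\big(\bigoplus_a\mathrm{pr}_a^*F\big)=F^{[n]}$ \cite[Section 3]{K3}.
\end{itemize}

The functor $\Psi_n$ turns a twist by $L^{\boxtimes n}$ into a twist by $L_{(n)}$. Let $\omega_\rho$ be the relative dualizing line bundle of $\rho$. Taking adjoints gives
\begin{equation}\label{inverse}
\Phi_n^{-1}=\big(\rho_*(\omega_\rho\otimes Lp^*\,\cdot\,)\big)^{\Sg_n},\qquad
\Psi_n^{-1}=Rp_*(\omega_\rho\otimes\rho^*\,\cdot\,).
\end{equation}

Let $\I$ be the ideal of $\Sigma$. Since $\I$ and $\O_\Sigma$ are flat over $S^{[n]}$, the derived external power $\I^{\boxtimes J}$ is an ideal sheaf on $S^{[n]}\times S^J$.

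For finite sets $A$ and $J$, let $\Delta_{A,J}\subset S^A\times S^J$ be the reduced union, over all injections $f\colon A\to J$, of the graphs $\{x_a=y_{f(a)}\text{ for all }a\in A\}$. It is empty when $|A|>|J|$. Write $\det A=\wedge^{|A|}\C^A$. On $S^n\times S^J$, form the complex
\begin{equation}\label{koszul}
C_{n,J}=\bigoplus_{A\subset[n]}\O_{\Delta_{A,J}}\otimes\det A\,[-|A|].
\end{equation}
Its differential is the sum, over $a\notin A$, of the restriction to $\Delta_{A\cup\{a\},J}$ tensored with $e_a\wedge$. Its term of degree $0$ is $\O$, so there is a chain map $C_{n,J}\to\O$.

\begin{Proposition}\label{key}
The map $\Psi_nC_{n,J}\to\Psi_n\O=\O$ is an isomorphism onto $\I^{\boxtimes J}$. That is, $\Psi_nC_{n,J}$ is a sheaf and the map is injective with this image.
\end{Proposition}

We postpone the proof to Section~\ref{sec3}.

\subsection{A complex on Fock space}\label{secfock}

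We prove Theorem~\ref{thmFock}. All constructions are made on the level of complexes, so that the dependence of the differentials on $n$ stays visible.

\subsubsection{Resolutions independent of $n$}
A \emph{diagram of size $k$} consists of coherent sheaves $N_{A,J}$ on $S^A\times S^J$, for finite sets with $|A|,|J|\le k$, and maps $N_{A,J}\to N_{A_1,J_1}$ depending functorially on a pair of injections $A\to A_1$, $J\to J_1$. Projections are flat, so diagrams form an abelian category.

Every diagram is a quotient of a diagram of vector bundles. Indeed, for each of the finitely many isomorphism classes of pairs $(A,J)$, choose a bundle surjecting onto $N_{A,J}$. At $(A_1,J_1)$, take the sum of the pullbacks of these bundles along all pairs of injections. The varieties involved are smooth of bounded dimension. Hence every bounded complex of diagrams has a bounded resolution by diagrams of vector bundles.

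Let $P_{A,J}$ be such a resolution of the complex of diagrams
\[
(A,J)\longmapsto\bigoplus_{K\subset J}\O_{\Delta_{A,K}}\otimes\det K\,[|K|],
\]
whose differential is the alternating sum of the restrictions from $\Delta_{A,K}$ to $\Delta_{A,K\setminus\{j\}}$. Set $P_{A,J}=0$ for $|A|>k$. As in \eqref{koszul}, form the complex of vector bundles
\[
P_J=\bigoplus_{A\subset[n]}P_{A,J}\otimes\det A\,[-|A|]\qquad\text{on }S^n\times S^J.
\]
It resolves the total complex of the cube $(C_{n,K})_{K\subset J}$. The edges of this cube commute with the maps to $\O$. By Proposition~\ref{key}, they become the inclusions among the ideals $\I^{\boxtimes K}$ under $\Psi_n$. Therefore
\begin{equation}\label{model}
\Psi_nP_J\simeq[\I\to\O]^{\boxtimes J}\simeq\O_\Sigma^{\boxtimes J},
\end{equation}
and $P_\varnothing\to P_J$ becomes the quotient map $\O\to\O_\Sigma^{\boxtimes J}$. It follows that every injection $J\to K$ induces the natural map between these quotients of $\O$. Define $P'_{B,J'}$ and $P'_{J'}$ in the same way, using diagrams of size $l$.

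\subsubsection{From $S^{[n]}$ to $S^n$}
Let $\check{\mathcal C}$ be the \v Cech resolution of $\O_S$ for a finite affine cover, and put $\check C(F)=\Gamma(S,F\otimes\check{\mathcal C})$. Tensoring with external powers of $\check{\mathcal C}$ computes derived pushforwards along powers of $S$. This is compatible with permutations, and the K\"unneth formula holds on the level of complexes. Fix a chain map $\mathrm{tr}\colon\check C(\omega_S)[2]\to\C$ inducing the Serre trace.

For a bundle $G$ on $S^J\times S^{J'}$, with $J\subset[k]$ and $J'\subset[l]$, define a complex on $S^n$ by
\[
\mathcal N(G)=\pi_*\Big(\sHom(P'_{J'},P_J)\otimes G\otimes(\omega_S[2])^{\boxtimes J'}\otimes\check{\mathcal C}^{\boxtimes(J\sqcup J')}\Big).
\]
Define $\mathcal M(G)$ on $S^{[n]}$ by the same formula, with $\Psi_n$ applied termwise to $P_J$ and $P'_{J'}$.

Both are functorial for the maps $G\to G_1$ of Section~\ref{seccx}. First use $P_J\to P_K$ and insert $1\in\check C(\O_S)$ in the factors $K\setminus J$. Then apply the given map. Finally use $P'_{K'}\to P'_{J'}$ and apply $\mathrm{tr}$ in the factors $J'\setminus K'$. We obtain complexes $\mathcal N(\G)$ and $\mathcal M(\G)$ by totalizing and taking $\Sg_k\times\Sg_l$-invariants.

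By \eqref{model} and the identity $R\sHom(\O_\Sigma,\omega_S[2])=\omega_\Sigma$, the only cohomology sheaf of $\mathcal M(G)$ is $G^{[n]}$, in degree $0$. By relative duality, the induced maps on these sheaves are those of \eqref{induced}. Canonical truncation is functorial, so $\mathcal M(\G)\simeq\G^{[n]}$.

Applying $\Psi_n$ to local equivariant homomorphisms gives a chain map on $S^{(n)}$, from the invariant direct image of $\mathcal N(G)$ to the direct image of $\mathcal M(G)$. It is functorial in $G$. Since $\Psi_n$ is fully faithful, it induces an isomorphism on hypercohomology after twisting by $L$. Filtering $\G$ by its terms, we get
\begin{equation}\label{transfer}
H^*\big(S^{[n]},\G^{[n]}\otimes L_{(n)}\big)\cong H^*\big(S^n,\mathcal N(\G)\otimes L^{\boxtimes n}\big)^{\Sg_n}.
\end{equation}

\subsubsection{The operator $\mathsf D$}
By construction,
\begin{equation}\label{decomp}
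\mathcal N(\G)\otimes L^{\boxtimes n}=\bigoplus_{\substack{A,B\subset[n]\\|A|\le k,\ |B|\le l}}N_{A,B}\boxtimes L^{\boxtimes([n]\setminus(A\cup B))}.
\end{equation}
Here $N_{A,B}$ is a bounded complex on $S^{A\cup B}$ with coherent cohomology, and it does not depend on $n$. The differential of \eqref{decomp} is the sum of the differentials of the $N_{A,B}$ and a map $d'$. The map $d'$ either adds one element to $A$ or removes one from $B$, and its components do not depend on $n$. It raises $|A|-|B|$ by one.

Take \v Cech complexes of \eqref{decomp}, identify invariants with coinvariants, and sum over $n$. The result is
\[
\V\otimes\Sym\check C(L),\qquad
\V=\bigoplus_{j=0}^{k+l}\V_j,\qquad
\V_j=\Big(\bigoplus_{A\cup B=[j]}\Gamma\big(N_{A,B}\otimes\check{\mathcal C}^{\boxtimes j}\big)\Big)_{\Sg_j}.
\]
Its differential is $\delta+d'$, where $\delta$ is the tensor product differential. A component of $d'$ preserves $A\cup B$, enlarges it by one element, or shrinks it by one element. These three cases give maps
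\[
d_0\colon\V_j\to\V_j,\qquad
d_+\colon\V_j\otimes\check C(L)\to\V_{j+1},\qquad
d_-\colon\V_j\to\V_{j-1}\otimes\check C(L),
\]
independent of $n$. With Koszul signs,
\begin{equation}\label{dprime}
d'(v\cdot c_1\cdots c_m)=d_0(v)\,c_1\cdots c_m+\sum_i\pm\, d_+(v\otimes c_i)\,c_1\cdots\widehat{c_i}\cdots c_m+d_-(v)\,c_1\cdots c_m.
\end{equation}

Split $\check C(L)=H\oplus H'$ with $H'$ acyclic, and put $\V'=\V\otimes\Sym H'$. Our complex becomes $\V'\otimes\Sym H$, and $\delta$ acts on the first factor only. By \eqref{dprime},
\[
d'\in\End(\V')\otimes\mathrm{Span}\{1,x_a,\partial_a\}.
\]
The space $V=H^*(\V',\delta)=H^*(\V,\delta)$ is finite-dimensional, with weights in $[0,k+l]$. Choose a contraction of $\V'$ onto $V$, that is, chain maps $\iota\colon V\to\V'$ and $r\colon\V'\to V$ and a homotopy $h$ with $r\iota=1$ and $\iota r-1=\delta h+h\delta$. Choose them to preserve both the weight and $|A|-|B|$.

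Since $-l\le|A|-|B|\le k$, the operator $hd'$ is nilpotent. The homological perturbation lemma \cite{Cr} then says that
\[
\mathsf D=\sum_{m\ge0}r\,d'(hd')^m\iota
\]
is a differential on $V\otimes\Sym H$ with the same cohomology as $\delta+d'$. The sum is finite, so $\mathsf D\in\End(V)\otimes\mathcal D_H$. If $l=0$ then $d_-=0$, and if $k=0$ then $d_+=0$. Together with \eqref{transfer}, this proves Theorem~\ref{thmFock}.\qed

\subsection{From Fock space to descendent series}

We now prove Theorems~\ref{thmK} and~\ref{thmP}.

\subsubsection{Tangent insertions}
The complex $\mathcal E=R\pi_*R\sHom(\O_\Sigma,\O_\Sigma)$ is a descendent complex of type $(1,1)$. Its insertion is a resolution of the sheaf $\omega_S^{-1}$ on the diagonal of $S\times S$, shifted by $[-2]$ and placed at $J=J'=\{1\}$. The cohomology sheaves of $\mathcal E$ are $\O^{[n]}$, $\T$ and $\omega_S^{[n]\vee}$. The surjection $\O\to\O_\Sigma$ induces maps $\mathcal E\to\O^{[n]}$ and $\omega_S^{[n]\vee}[-2]\to\mathcal E$, which are isomorphisms on $\mathcal H^0$ and $\mathcal H^2$ respectively. Hence
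\[
\mathcal E[1]\cong\T\oplus\mathcal U,\qquad \mathcal U=\O^{[n]}[1]\oplus\omega_S^{[n]\vee}[-1].
\]
Now use $\Sch_\nu(\T\oplus\mathcal U)=\bigoplus_{\nu'\subset\nu}\Sch_{\nu'}\T\otimes\Sch_{\nu/\nu'}\,\mathcal U$ and induction on $|\nu|$. For every tensor descendent $\F$, we obtain descendent complexes $\mathcal A$ and $\mathcal A'$ of the same type with $\F_n\oplus\mathcal A_n\cong\mathcal A'_n$ for all $n$. So it suffices to treat descendent complexes.

\subsubsection{Euler characteristics}
Theorem~\ref{thmFock} gives
\[
\mathsf Z_L(\F)=(1-q)^{-\chi(L)}\sum_{j=0}^{k+l}\chi(V_j)\,q^j,
\]
which is Theorem~\ref{thmK}.

\subsubsection{Stability}
Put $M=V\otimes\Sym(H^1\oplus H^2)$. Its part $M^i$ of degree $i$ is finite-dimensional for every $i$. If $h^0(L)=0$, it follows that the $i$-th cohomology vanishes in large weight.

Suppose that $H^0=\C x$, and let $n$ exceed all weights occurring in $M^{i-1}$, $M^i$ and $M^{i+1}$. Send an element $m$ of weight $w$ to $mx^{n-w}$. This identifies the weight $n$ part of $V\otimes\Sym H$, in these three degrees, with
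\[
M^{i-1}\to M^i\to M^{i+1}.
\]
The operator $x^a\partial_x^b$ acts on $x^{n-w}$ with a coefficient that is polynomial in $n$. So both maps are matrices with entries in $\C[n]$, and their ranks are constant for $n\gg0$. This proves Theorem~\ref{thmP}(a).

\subsubsection{Descendents with $kl=0$}
If $k=0$, then $\mathsf D$ is linear over the polynomial ring in the even variables $x_a$, and $V\otimes\Sym H$ is finitely generated over this ring. Hence so is the cohomology. The ring has $h^0(L)$ generators of weight $1$ and degree $0$, and $h^2(L)$ of weight $1$ and degree $2$. The Hilbert--Serre theorem gives Theorem~\ref{thmP}(b). If $l=0$, apply the same argument to the graded dual complex, on which the $\partial_a$ act by multiplication.

\subsubsection{Line bundles with $h^0(L),h^2(L)\le1$}\label{secper}
Write $h^i_n=h^i(S^{[n]},\F_n\otimes L_{(n)})$. The canonical bundle of $S^{[n]}$ is $(\omega_S)_{(n)}$, so Serre duality gives
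\begin{equation}\label{serre}
\mathsf P_L(\F)(q,t)=\mathsf P_{\omega_S\otimes L^{-1}}(\F^\vee)(qt^2,t^{-1}).
\end{equation}
If $h^2(L)=0$, then $V\otimes\Sym H$ lives in finitely many degrees. In this case (b) follows from (a) when $h^0(L)=1$, and from finite-dimensionality when $h^0(L)=0$. By \eqref{serre}, it remains to treat $H^0=\C x$ and $H^2=\C y$.

Multiplication by $x$ is injective from $H^0(\omega_S\otimes L^{-1})$ to $H^0(\omega_S)$. Dually, there is $\sigma\in H^2(\O_S)$ with $\sigma x=y$. We claim that there is a constant $c$ such that cup product with $\sigma_n=\sum_a\mathrm{pr}_a^*\sigma$ is bijective on \eqref{transfer}, from degree $i$ to degree $i+2$, whenever $c\le i\le2n-c$.

Filter \eqref{decomp} by $|A|-|B|$. The invariant cohomology of the associated graded complex is the weight $n$ part of $V\otimes\Sym H$. By the K\"unneth formula, $\sigma_n$ acts on it as
\[
\theta\otimes1+1\otimes y\partial_x,
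\]
where $\theta\in\End(V)$ has degree $2$. A basis is given by the monomials $mx^ay^b$, with $m$ in a homogeneous basis of the finite-dimensional space $V\otimes\Sym H^1$. Those with $b=0$ have bounded degree, and those with $a=0$ have degree within a bounded distance of $2n$. So $y\partial_x$ is bijective in a range $c\le i\le 2n-c$. Filtering by the degree in $V$ shows the same for $\theta\otimes1+1\otimes y\partial_x$. The filtration of \eqref{decomp} has $k+l+1$ steps, so the five lemma proves the claim, after increasing $c$ by an amount independent of $n$.

By Theorem~\ref{thmFock} we may also assume that $h^i_n=0$ unless $-c\le i\le2n+c$. Thus $h^i_n-h^{i-2}_n$ vanishes unless $i$ is within $c+2$ of $0$ or of $2n$. By (a) and \eqref{serre}, both $h^j_n$ and $h^{2n-j}_n$ are eventually constant for each fixed $j$. So there are Laurent polynomials $f_0$ and $f_1$ with
\[
(1-t^2)\sum_ih^i_n\,t^i=f_0(t)+t^{2n}f_1(t)\qquad\text{for }n\gg0.
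\]
Therefore the coefficient of $q^n$ in $(1-q)(1-qt^2)\mathsf P_L(\F)$ vanishes for $n\gg0$. This completes the proof of Theorem~\ref{thmP}.\qed

\section{A McKay identity}\label{sec3}

\subsection{Amplitude and depth}

A complex has \emph{amplitude $[a,b]$} if it is locally quasi-isomorphic to a complex of vector bundles in degrees $a,\dots,b$. For a perfect complex, this means that its cohomology lies in degrees $\le b$ and that of its dual in degrees $\le-a$.

\begin{Lemma}\label{amp}
Let $n\ge1$, and let $N$ have amplitude $[a,b]$.
\begin{itemize}
\item[(i)] The complexes $\Psi_nN$ and $\Phi_n^{-1}N$ have amplitude $[a,b]$.
\item[(ii)] The complexes $\Phi_nN$ and $\Psi_n^{-1}N$ have amplitude $[a-n+1,b+n-1]$.
\item[(iii)] Let $N$ live on a smooth variety $X$, and let $Z\subset X$ be closed of codimension $c$. If $a+c\ge2$, then $H^0(X,N)\to H^0(X\setminus Z,N)$ is bijective. If $N$ is supported on $Z$, then $\mathcal H^i(N)=0$ for $i<a+c$.
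\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from \eqref{inverse}, since $\rho$ is finite and flat. In (ii), the upper bound comes from the fiber dimension of $p$. For a perfect complex $N'$ on $X_n$, the dual of $Rp_*N'$ is $Rp_*(N'^\vee\otimes\omega_p)$, and $\omega_p$ is a line bundle in degree $0$ by (F1). This gives the lower bound. For (iii), the local cohomology sheaves along $Z$ of a vector bundle vanish below degree $c$. So those of $N$ vanish below degree $a+c$, and both assertions follow.
\end{proof}

\subsection{Exchanging two Hilbert schemes}

For a finite set $A$, let $\Xi_A\subset S^A\times S^{[k]}$ be the reduced locus of pairs $(x,\xi)$ such that $\sum_a x_a$ is a subcycle of the cycle of $\xi$. It is empty if $|A|>k$. Otherwise it is $X_k/\Sg_{k-|A|}$ by (F4), and so is finite and flat over $S^{[k]}$. On $S^n\times S^{[k]}$, consider
\[
\mathcal J=\I^{\boxtimes n},\qquad
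\mathcal C=\bigoplus_{A\subset[n]}\O_{\Xi_A}\otimes\det A\,[-|A|],
\]
where $\mathcal C$ has the differential of \eqref{koszul}. Both are $\Sg_n$-equivariant and map to $\O$.

\begin{Proposition}\label{exch}
The following hold for all $n,k\ge0$.
\begin{itemize}
\item[(a)] On $S^{[n]}\times S^k$, the map $\Phi_n^{-1}\Phi_k\mathcal J\to\O$ is an isomorphism onto $\I^{\boxtimes k}$.
\item[(b)] On $S^{[n]}\times S^k$, the map $\Psi_n\Phi_k\mathcal C\to\O$ is an isomorphism onto $\I^{\boxtimes k}$.
\item[(c)] On $S^n\times S^k$, the object $\Phi_k\O_{\Xi_{[n]}}$ is the quotient $\O_{\Delta_{[n],[k]}}$ of $\O$.
\end{itemize}
\end{Proposition}

By (c), $\Phi_k\mathcal C=C_{n,[k]}$, so (b) is Proposition~\ref{key}. Part (a) is a sheaf-theoretic counterpart of the symmetry of \cite{M} stated in \cite[Proposition 3.1]{A}. For $n=k$, part (c) concerns the tensor square of the Procesi bundle, whose cohomology on $\C^2$ was determined by other methods in \cite{BL}. Neither result is used below.

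\begin{proof}
We first prove (a), and then (b) and (c) together, each time by induction on $n+k$.

The scheme $\Xi_{[n]}\times_{S^{[k]}}X_k$ is finite, flat and generically \'etale over $S^{[k]}$, hence reduced. Its image in $S^n\times S^k$ is $\Delta_{[n],[k]}$. So for (c) it is enough to show that $\Phi_k\O_{\Xi_{[n]}}$ is a sheaf generated by the section $1$.

\emph{Step 1: small cases.} If $nk=0$, everything follows from $\Phi\O=\O$. On $S\times S^k$, the ideals of the diagonals $\{x=y_j\}$ are locally generated by disjoint sets of coordinates, so their product equals their intersection. Thus (F3) gives all three statements for $n=1$, and also (a) for $k=1$. For $k=1$, statement (c) is trivial. Statement (b) holds because $\mathcal C=[\O\to\bigoplus_a\O_{\{x_a=y\}}]$, which $\Psi_n$ sends to $[\O\to\O_\Sigma]$ by (F4). From now on $n,k\ge2$.

\emph{Step 2: away from the punctual locus.} Set
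\[
N=\Phi_n^{-1}\Phi_k\mathcal J,\quad m=n\quad\text{in case (a)},\qquad
N=\Psi_n\Phi_k\mathcal C,\quad m=\min(n,k)\quad\text{in case (b)}.
\]
Let $Z\subset S^{[n]}\times S^k$ be the locus where the subscheme and the $k$ points are all supported at one point. It has dimension $n+1$, hence codimension $c=n+2k-1$.

At a point outside $Z$, the $n+k$ points split into two nonempty groups with disjoint supports, of sizes $(n_1,k_1)$ and $(n_2,k_2)$. Work over a small analytic neighborhood of its image in $S^{(n)}\times S^k$. There $S^{[n]}$ and $X_k$ are the products of the corresponding spaces for the two groups, and $X_n$ is induced from $X_{n_1}\times X_{n_2}$ along $\Sg_{n_1}\times\Sg_{n_2}\subset\Sg_n$. The objects $\I^{\boxtimes k}$, $\mathcal J$ and $\mathcal C$ are external products, compatibly with their maps to $\O$. By the K\"unneth formula, so is $N$. By induction, $N\to\O$ is therefore an isomorphism onto $\I^{\boxtimes k}$ outside $Z$.

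\emph{Step 3: extension across $Z$.} The ideal $\I$ has amplitude $[-1,0]$, so $\mathcal J$ has amplitude $[-n,0]$. Each $\Xi_A$ is Cohen--Macaulay of codimension $2|A|$, so $\O_{\Xi_A}[-|A|]$ has amplitude $[-|A|,|A|]$. By Lemma~\ref{amp}(i) and (ii), in both cases the amplitude of $N$ is bounded below by $a=-(m+k-1)$. The same bound holds for $R\sHom(\I^{\boxtimes k},N)$, and
\[
a+c=n+k-m\ge2.
\]
By Lemma~\ref{amp}(iii), the inverse of the isomorphism of Step 2 extends uniquely to a morphism $\alpha\colon\I^{\boxtimes k}\to N$. By uniqueness, $\alpha$ is $\Sg_k$-equivariant. Its composite with $N\to\O$ is the inclusion, because this holds on a dense open set. It remains to show that the cone $Q$ of $\alpha$ vanishes.

The complex $Q$ is supported on $Z$. As $m\ge2$, its amplitude is bounded below by $a$. By Lemma~\ref{amp}(iii), its cohomology lies in degrees $\ge n+k-m$, where it agrees with that of $N$. Thus
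\begin{equation}\label{crit}
Q=0\quad\text{provided that}\quad\mathcal H^i(N)=0\ \text{ for all }i\ge n+k-m.
\end{equation}

\emph{Step 4: proof of (a).} Here $n+k-m=k$. By Lemma~\ref{amp}(i) and (ii), $N$ has cohomology in degrees $\le k-1$. So \eqref{crit} applies.

\emph{Step 5: proof of (b) and (c) for $n\ge k$.} For $n>k$, both sides of (c) vanish. For $n=k$, the projection $\Xi_{[k]}\to\Xi_{[k-1]}$ is an isomorphism by (F4). By induction, the pushforward of $\Phi_k\O_{\Xi_{[k]}}$ to $S^{k-1}\times S^k$ is therefore a sheaf generated by $1$. The support $\Delta_{[k],[k]}$ is finite over $S^{k-1}\times S^k$, so $\Phi_k\O_{\Xi_{[k]}}$ is itself a sheaf generated by $1$. This gives (c).

Together with the inductive hypothesis, we get $\Phi_k\mathcal C=C_{n,[k]}$. This complex lies in degrees $\le k$, and if $n=k$ its last differential is surjective. In either case its cohomology, and hence that of $N$, lies in degrees $\le n-1$. Since $n+k-m=n$, criterion \eqref{crit} gives (b).

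\emph{Step 6: proof of (b) and (c) for $n<k$.} The functors indexed by $n$ and by $k$ act on different factors, so they commute. By (a), $\Phi_k^{-1}Q$ is the cone of a morphism
\[
\Phi_n^{-1}\mathcal J\to\Psi_n\mathcal C\qquad\text{on }S^{[n]}\times S^{[k]}.
\]
The source has amplitude $[-n,0]$. The last differential of $\mathcal C$ is surjective, so the target has amplitude $[-n,n-1]$. Hence the cone has amplitude $[-n-1,n-1]$. It is supported on the pairs of subschemes concentrated at one common point, a locus of codimension $n+k$. By Lemma~\ref{amp}(iii), its cohomology lies in degrees $\ge k-1\ge n$. So it vanishes, and (b) follows.

Now $\Phi_k\mathcal C\cong\Psi_n^{-1}\I^{\boxtimes k}$ has no cohomology in degrees $\ge n$, by Lemma~\ref{amp}(ii). By induction, there is an exact triangle
\[
\Phi_k\O_{\Xi_{[n]}}[-n]\to\Phi_k\mathcal C\to C_{n,[k]}^{<n},
\]
where the last complex consists of the terms of \eqref{koszul} of degree less than $n$. Its long exact sequence shows that $\Phi_k\O_{\Xi_{[n]}}$ is a sheaf and that $C^{n-1}_{n,[k]}$ surjects onto it. Each summand of $C^{n-1}_{n,[k]}$ is generated by $1$, which maps to $\pm1$. This proves (c).
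\end{proof}

\section{An irrational descendent series}\label{sec4}

We prove Theorem~\ref{thmPell}. Let $x_1,\dots,x_d$ be a basis of $H^0(L)$, with $d\ge2$, and let $R_n$ be the part of degree $n$ of $\C[x_1,\dots,x_d]$. For a bundle $\mathcal A$ on $S^{[n]}$, write $\mathsf H(\mathcal A)=H^0(\mathcal A\otimes L_{(n)})$.

\subsection{Multiplication and differentiation}

Let $n\ge1$. Computing equivariant homomorphisms on $S^n$ by (F2) and (F4), we get $\mathsf H(\O)=R_n$ and, for vector bundles $E$ and $F$,
\begin{align*}
\mathsf H\big(E^{[n]\vee}\big)&=\Hom(E,L)\otimes R_{n-1},\\
\mathsf H\big(E^{[n]\vee}\otimes F^{[n]}\big)&=\big(\Hom(E,F\otimes L)\otimes R_{n-1}\big)\oplus\big(\Hom(E,L)\otimes H^0(F\otimes L)\otimes R_{n-2}\big).
\end{align*}
A section $s$ of $F$ induces a section $s^{[n]}$ of $F^{[n]}$, which corresponds to $(\mathrm{pr}_a^*s)_a$ on $S^n$. This gives two rules, valid up to nonzero constants that depend only on $n$.
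\begin{itemize}
\item Pairing with $x_a^{[n]}$ acts on $\mathsf H(L^{[n]\vee})=R_{n-1}$ as multiplication by $x_a$.
\item The unit $E^{[n]\vee}\to E^{[n]\vee}\otimes\O^{[n]}$ sends $\epsilon\otimes\phi$ to $(\epsilon\otimes\phi,\ \epsilon\otimes\nabla\phi)$, where $\nabla\phi=\sum_a x_a\otimes\partial_a\phi$.
\end{itemize}

Choose a sum $M$ of sufficiently positive line bundles, so that $\Hom(M,L)=0$ and $M$ has a nowhere vanishing section $s$. Define
\[
\mathsf m\colon\big(L^{[n]\vee}\big)^{\oplus2}\oplus M^{[n]\vee}\to\O,\qquad
\mathsf m(\phi,\psi,z)=\phi\big(x_1^{[n]}\big)-\psi\big(x_2^{[n]}\big)+z\big(s^{[n]}\big).
\]
This map is surjective on the last summand. Since $\mathsf H(M^{[n]\vee})=0$, its kernel on sections is given by $x_1\phi=x_2\psi$.

Next, let $U=\{(f,g)\in R_1^{\oplus2}\mid\partial_2f=\partial_1g\}$. Evaluation and $s$ define a surjection
\[
F=(U\otimes L^{-1})\oplus(M^\vee)^{\oplus2}\to\O_S^{\oplus2},
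\]
which identifies $H^0(F\otimes L)$ with $U$. Choose a sufficiently negative line bundle $E$, so that there is a nonzero $\epsilon\colon E\to L$ and the map $\Hom(E,F\otimes L)\to\Hom(E,L)^{\oplus2}$ is onto. Let $\kappa$ be the dimension of the kernel of this map. Define
\[
\mathsf d\colon\big(L^{[n]\vee}\big)^{\oplus2}\oplus\big(E^{[n]\vee}\otimes F^{[n]}\big)\to E^{[n]\vee}\otimes\big(\O^{[n]}\big)^{\oplus2},
\]
using $\epsilon$ and the unit on the first summand, and $F\to\O_S^{\oplus2}$ on the second. It too is surjective on the last summand. On sections, $\mathsf d(\phi,\psi,w)=0$ has a solution $w$ exactly when $(\nabla\phi,\nabla\psi)\in U\otimes R_{n-2}$, that is, when $\partial_2\phi=\partial_1\psi$. The solutions then form an affine space of dimension $\kappa\dim R_{n-1}$.

\subsection{A Pell equation}

Let $\mathcal W_n$ be the complex in degrees $0$ and $1$ given by the bundle map
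\begin{multline*}
(\phi_0,\phi_1,\phi_2,\psi,z_1,z_2,w_1,w_2)\\
\longmapsto\big(\mathsf m(\phi_0,\phi_1,z_1),\ \mathsf m(\phi_1,\phi_2,z_2),\ \mathsf d(\phi_0,\psi,w_1),\ \mathsf d(\psi,2\phi_2,w_2)\big).
\end{multline*}
Every component has the form \eqref{induced}, so $\mathcal W$ is a descendent complex of type $(1,1)$. The map is surjective for $n\ge1$, so $\mathcal W_n$ is then quasi-isomorphic to a vector bundle. The dimension of $\mathsf H(\mathcal W_n)$ is $2\kappa\dim R_{n-1}$ plus the dimension of the space of solutions in $R_{n-1}^{\oplus 4}$ of
\[
x_1\phi_0=x_2\phi_1,\qquad x_1\phi_1=x_2\phi_2,\qquad\partial_1\psi=\partial_2\phi_0,\qquad\partial_2\psi=2\partial_1\phi_2.
\]

The first two equations say that $(\phi_0,\phi_1,\phi_2)=(x_2^2g,\,x_1x_2g,\,x_1^2g)$ with $g\in R_{n-3}$. The last two can be solved for $\psi$ if and only if
\[
\partial_2^2(x_2^2g)-2\partial_1^2(x_1^2g)=0,
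\]
and then $\psi$ is unique up to a polynomial in $x_3,\dots,x_d$. The left-hand side is diagonal in the monomial basis. On a monomial with exponents $i$ and $j$ in $x_1$ and $x_2$, its eigenvalue is
\[
(j+1)(j+2)-2(i+1)(i+2)=\tfrac14(u^2-2v^2+1),\qquad u=2j+3,\quad v=2i+3.
\]
Each pair $(i,j)$ with eigenvalue zero contributes $q^{i+j+3}(1-q)^{2-d}$ to the generating series, and $i+j+3=(u+v)/2$. All solutions of $u^2-2v^2=-1$ have $u$ and $v$ odd, so these pairs account for all positive solutions except $(1,1)$. The freedom in $\psi$ contributes the remaining term $q(1-q)^{2-d}$. This proves \eqref{pell}.

The positive solutions are given by $u+v\sqrt2=(1+\sqrt2)^{2r+1}$ with $r\ge0$. So the sum in \eqref{pell} is
\[
q+q^6+q^{35}+q^{204}+\cdots.
\]
It has infinitely many terms and unbounded gaps, so it is not rational. The series \eqref{pell} is the value at $t=0$ of $\mathsf P_L(\mathcal W)\in\Z[t][[q]]$. If the latter were a quotient of coprime polynomials, the denominator would not be divisible by $t$, and \eqref{pell} would be rational. Hence $\mathsf P_L(\mathcal W)$ is not rational.

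If $h^2(L)\ge2$, apply this construction to $\omega_S\otimes L^{-1}$ and use \eqref{serre}. In all remaining cases, rationality holds by Theorem~\ref{thmP}(b). This completes the proof of Theorem~\ref{thmPell}.\qed

\end{document}
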